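\documentclass[aps,prb,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Mechanical Proof of the {\it Arrow in Time} for Effusion through a Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Everyone knows which way a gas will go when a hole is opened in the partition that confines it. Hurley has put the chance of a reversal at about $10^{-10^{18}}$, by treating the particles as though they moved at random. We remove that assumption. For a Newtonian ideal gas in a partitioned rectangular box, with randomness only in its thermal initial state, we prove that the mean imbalance between the chambers falls strictly until it is as small as we please. This holds for a hole of any shape, up to half the partition in area, if the box is long enough, and in any box if the hole is small enough. We then find the exact exponential rate of the probability that the Boltzmann entropy fails to increase anywhere along the way, at any given time resolution. The rate is stable under weak forces between the particles, and it differs from the one given by the random model. We also compute the temperature difference that the flow creates, and show that a non-thermal gas can reverse the arrow.
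\end{abstract}
\maketitle

\section{Introduction}

A gas fills the left half of a box, and we unplug a hole in the partition. Must its entropy rise at {\it every} stage of what follows?

Hurley\cite{hurley} answers yes. He calls this steady rise the arrow in time and proposes it as a law of thermodynamics. His quantitative support is a formula for the fraction of ordering trajectories during a scaled time $\Delta\tau$, whose leading factor is
\begin{equation}\label{hurley}
\exp\bigl[-(\sqrt{n_L}-\sqrt{n_R})^2\Delta\tau\bigr],
\end{equation}
where $n_L$ and $n_R$ are the populations of the two chambers. From it he estimates the chance of any reversal on the way to equilibrium as $10^{-10^{18}}$. But the formula comes from a stochastic description of the motion, of the kind introduced by the Ehrenfests.\cite{ehrenfest} So the question remains whether the arrow follows from reversible mechanics, and with what odds.

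Earlier rigorous work falls into three groups.
\begin{enumerate}
\item {\it Random motion or infinite reservoirs.} Cleuren, Van den Broeck and Kawai\cite{cleuren} obtain the statistics of effusion between reservoirs so large that they never change. Chumley, Feres and Zhang\cite{chumley} study compartments whose walls scatter at random.
\item {\it Free expansion.} This is the closest work. Kozlov\cite{kozlov} studies the approach to uniformity, and the growth of coarse-grained entropy, for a collisionless gas in a mirrored box. Beck,\cite{beck} and De Bi\`evre and Parris,\cite{dbp} prove that such a gas becomes and stays uniform outside an exponentially unlikely set of initial states. Chakraborti {\it et al.}\cite{chakraborti} follow the Boltzmann entropy during the expansion, and find it monotone for one choice of macrostates but not for another. These analyses rely on the motion being a straight line on a torus, which can be solved by Fourier series.
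\item {\it Hard spheres.} Deng, Hani and Ma\cite{dhm} derive the Boltzmann equation for as long as its solution stays regular. This concerns the Boltzmann--Grad limit, with no partition.
\end{enumerate}

A partition with a hole changes the problem. The side on which a particle finds itself depends on the parity of {\it all} its previous passages through the hole, and the passages remain correlated even for a tiny hole. To our knowledge, no monotonicity theorem has been available for this experiment. We prove one, and we find the exact odds against its failure.

\section{A mechanical thermodynamics}

\subsection{The experiment}

Each of the two chambers has length $L$ and a square cross-section of side $W$. Put $\ell=L/W$. The hole is any measurable subset of the partition, occupying a fraction $p$ of it, with $0<p\le 1/2$.

There are $N$ point particles, which move in straight lines and reflect specularly from the walls. Initially they are independent and uniform in the left chamber. Their velocities are Maxwellian at temperature $T_0$, with variance $\sigma^2$ in each component. {\it Nothing random happens afterwards.} We measure time in units of $2L/\sigma$.

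Let $s(t)=1$ when a given particle is on the left and $s(t)=-1$ when it is on the right. The mean imbalance, its rate of decay, and the Boltzmann entropy of the actual populations are
\[
m(t)=\E\,s(t),\qquad J(t)=-t\,m'(t),\qquad S(t)=\ln\binom{N}{n_L(t)} .
\]
We use the constants $\kappa=\sqrt{2/\pi}$ and $c_0=2\times10^{-9}$, and
\begin{equation}\label{epsdef}
\beta_k=2\pi\ell|k|,\qquad
\eps=2\!\!\sum_{k\in\Z^2\setminus\{0\}}\!\!(1+\beta_k)e^{-\beta_k},\qquad
\delta_\ell=\eps+(\eps/c_0)^{1/8}.
\end{equation}
Both $\eps$ and $\delta_\ell$ decrease exponentially with $\ell$. One has $\eps<0.121$ for $\ell\ge1$, $\delta_{10}<0.011$, and $\delta_{40}<10^{-12}$.

\subsection{Two laws}

The first law gives the direction of the flow.

\begin{theorem}[The arrow]\label{arrow}\
\begin{itemize}
\item[(a)] For every box and hole, $m(t)\to0$ as $t\to\infty$, and
\begin{equation}\label{early}
2p\,[\kappa-(2+\eps)pt]\le -m'(t)\le 2\kappa p .
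\end{equation}
\item[(b)] For every box and hole, and all $t\ge 1/(4p)$,
\begin{equation}\label{late}
J(t)\ge c_0\,\bigl(m(t)-\eps\bigr)_+^8-\eps .
\end{equation}
Consequently, if $\ell\ge1$, then $m'<0$ as long as $m>\delta_\ell$, and once $m\le\delta_\ell$ we have $|m|\le\delta_\ell$ forever.
\item[(c)] Fix any box, any interior point $y_0$ of the partition, and any bounded measurable set $H_0$ of positive area. Let the hole be $y_0+\eta H_0$. For each $\delta\in(0,1)$ and all sufficiently small $\eta$, we have $m'<0$ until $m$ first reaches $\delta$.
\end{itemize}
\end{theorem}

The second law concerns a single sample of gas. Fix a final time $t_*$ and a time resolution $\Delta\in(0,t_*]$. Let $P_N$ be the probability that
\[
S(t')\le S(t)\quad\text{for {\it some} pair }t,t'\in[0,t_*]\text{ with }t'-t\ge\Delta .
\]
For such a pair define
\begin{equation}\label{Kdef}
A_\pm=1\pm m(t'-t),\qquad B_\pm=m(t)\pm m(t'),\qquad
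K_\pm=\tfrac12\Bigl(A_\pm-\sqrt{A_\pm^2-B_\pm^2}\Bigr).
\end{equation}
Let $K$ be the minimum of $K_\pm$ over both signs and all such pairs.

\begin{theorem}[The odds]\label{odds}
Suppose that $m$ is positive and strictly decreasing on $[0,t_*]$, as Theorem~\ref{arrow} guarantees in the cases it covers. Then $0<K<1/2$, and
\begin{equation}\label{oddsbound}
P_N\le 6\,(1+128\kappa p\,t_*N^2)^2\,(1-K)^N,\qquad
\lim_{N\to\infty}P_N^{1/N}=1-K .
\end{equation}
Suppose also that the boundary of the hole has zero area. Let each particle feel an additional acceleration of magnitude at most $\gamma$, which may depend in any way on all the particles. Then the upper and lower limits of $P_N^{1/N}$ both tend to $1-K$ as $\gamma\to0$.
\end{theorem}

\noindent{\it Nota bene}:\\
$\bullet$ Part (b) of Theorem~\ref{arrow} takes no limit, and its constants do not depend on the hole.\\
$\bullet$ At $\ell=40$ the flow keeps its direction until the imbalance is below $10^{-12}$. That is the size of the equilibrium fluctuations in a mole of gas.\\
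$\bullet$ The last part of Theorem~\ref{odds} covers weak mean-field interactions. It does not cover hard collisions.

The proofs are in Sec.~\ref{laws}. We first set up the description on which everything rests.

\subsection{The motion as a rotation}\label{rotation}

Whether a particle passes through the hole or bounces, its distance from the partition evolves in the same way. Let $z$ be its speed along the axis divided by $\sigma$. It completes $r=zt$ round trips in time $t$. Thus it meets the plane of the partition at $r=k-\theta$, $k=1,2,\dots$, where the phase $\theta$ is uniform on $[0,1)$.

Unfold the transverse reflections, choosing one of the four mirror images of the initial state at random. In units of $2W$, the transverse motion becomes a straight line on the torus $\T^2=\R^2/\Z^2$. The hole becomes a set $H\subset\T^2$ of area $p$.

The $k$th meeting occurs at the point $y+k\alpha$. Here $y$ is uniform, $\alpha=\ell Y/z$ modulo $\Z^2$, and $Y$ is a standard Gaussian vector. The variables $\theta,y,z,Y$ are independent, and $z=|Z|$ for a standard Gaussian $Z$, whose density we call $g$. Given $z$, the step $\alpha$ has density
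\begin{equation}\label{wz}
w_z(\alpha)=\sum_{k\in\Z^2}e^{-\beta_k^2/2z^2}\,e^{2\pi i k\cdot\alpha}.
\end{equation}

For $D\subset\T^2$, let $\nu_D(r)$ count the meetings between $0$ and $r$ that fall in $D$. Negative $r$ refers to the past. Then
\[
s(t)=F_{zt},\qquad F_r=(-1)^{\nu_H(r)} .
\]
Let $\Phi_r$ be the flow that increases $\theta$ at unit rate and replaces $(1,y)$ by $(0,y+\alpha)$. It preserves the uniform law of $(\theta,y)$, and $F_{r+r'}=F_r\,(F_{r'}\circ\Phi_r)$. Therefore
\begin{equation}\label{stationary}
\E[s(t)s(t')]=m(t'-t)\qquad(t\le t'),
\end{equation}
and crossings occur at the constant mean rate $p\,\E|Z|=\kappa p$ per particle.

It also follows that $U_r\psi=F_r\,(\psi\circ\Phi_r)$ is a strongly continuous unitary group for each $\alpha$. Let $c(r,\alpha)=\langle U_r1,1\rangle$ be the average of $F_r$ over $\theta$ and $y$. By the spectral theorem, $c(r,\alpha)=\int\cos(\lambda r)\,\rho_\alpha(d\lambda)$ for a probability measure $\rho_\alpha$. The imbalance is
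\begin{equation}\label{mformula}
m(t)=\int_0^\infty 2g(z)\int_{\T^2}w_z(\alpha)\,c(zt,\alpha)\,d\alpha\,dz .
\end{equation}

Now replace $w_z$ by $1$. Write $\bar c(r)=\int c(r,\alpha)\,d\alpha$ and $\rho=\int\rho_\alpha\,d\alpha$. We obtain the {\it reference curve}
\begin{equation}\label{reference}
m_0(t)=\E\,\bar c(Zt)=\int e^{-\lambda^2t^2/2}\rho(d\lambda),\qquad
J_0(t)=-t\,m_0'(t)=\int\lambda^2t^2e^{-\lambda^2t^2/2}\rho(d\lambda).
\end{equation}
Here is the source of the arrow: {\it the Maxwell distribution turns each oscillating mode of the reversible motion into a decreasing Gaussian.}

The true curve is close to the reference curve. Put $q_z=2g(z)(w_z-1)$. Substituting $r=zt$ in (\ref{mformula}) before differentiating in $t$ gives
\begin{equation}\label{difference}
m-m_0=\iint q_z(\alpha)\,c(zt,\alpha)\,d\alpha\,dz,\qquad
J-J_0=\iint \partial_z\bigl(zq_z(\alpha)\bigr)\,c(zt,\alpha)\,d\alpha\,dz .
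\end{equation}
The classical integral $\E\,e^{-\beta^2/2Z^2}=e^{-\beta}$ yields, on differentiating and integrating in $\beta$,
\begin{equation}\label{levy}
\E\bigl[\beta^2Z^{-2}e^{-\beta^2/2Z^2}\bigr]=\beta e^{-\beta},\qquad
\E\bigl[Z^2e^{-\beta^2/2Z^2}\bigr]=(1+\beta)e^{-\beta}.
\end{equation}
Also $\partial_z(zg\,e^{-\beta^2/2z^2})=(1-z^2+\beta^2/z^2)\,g\,e^{-\beta^2/2z^2}$. Summing over $k\neq0$, we see that $\sup_\alpha|q_z|$ and $\sup_\alpha|\partial_z(zq_z)|$ each have integral at most $\eps$ over $z>0$. Since $|c|\le1$,
\begin{equation}\label{compare}
|m-m_0|\le\eps,\qquad |J-J_0|\le\eps\qquad\text{for all }t>0 .
\end{equation}

One more fact will be used repeatedly. {\it If $y$ and $\alpha$ are independent and uniform, the points $y+k\alpha$ are uniform and pairwise independent.} Indeed, for $j\ne k$ the step $(k-j)\alpha$ is uniform and independent of $y+j\alpha$.

\section{The Order Creation Principle in the box}

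Hurley's Order Creation Principle says that one part of a system may gain order if the whole gains entropy. In our box the order gained is a difference of temperature, and it can be computed exactly.

Let $x_{L,R}=(1\pm m)/2$ be the mean fractions of particles in the two chambers. Let $\Theta_{L,R}T_0$ be their temperatures, defined by mean kinetic energy per particle. Up to a constant, the thermodynamic entropy per particle is
\[
S_{\rm th}=\sum_{i=L,R}x_i\bigl(\tfrac32\ln\Theta_i-\ln x_i\bigr).
\]

\begin{proposition}\label{order}
For every box and hole,
\begin{equation}\label{temps}
\Theta_L=1-\frac{J}{3(1+m)},\qquad \Theta_R=1+\frac{J}{3(1-m)} .
\end{equation}
Thus the right chamber is the hotter one exactly when the mean flow is to the right. When these quantities are evaluated on the reference curve, the net entropy obeys
\[
t\,\frac{dS_{\rm th}}{dt}\ge \frac{m_0J_0}{5}>0\qquad\text{for all }t>0 .
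\]
\end{proposition}

\begin{proof}
Multiplying all velocities by a constant only rescales time. Differentiating the Maxwell density in $\sigma$, at fixed physical time, therefore gives $\E[(|v|^2/\sigma^2-3)s(t)]=-J$. Each particle conserves $|v|$, and (\ref{temps}) follows.

For the second claim we drop the subscript $0$ and let a dot denote $t\,d/dt$. Put $\chi(\Theta)=\ln\Theta+1/\Theta-1\ge0$. Differentiation gives
\begin{equation}\label{sdot}
\frac{\dot S_{\rm th}}{J}=\frac12\ln\frac{1+m}{1-m}+\frac34\bigl[\chi(\Theta_R)-\chi(\Theta_L)\bigr]-\frac{\dot J}{6(1-m^2)\Theta_L\Theta_R}.
\end{equation}
The first term is at least $m$.

Jensen's inequality in (\ref{reference}) gives $J\le2m\ln(1/m)$. Hence $J\le2/e$, $J\le2(1-m)$ and $J^2\le16m/e^2$. It follows that $\Theta_L\ge3/4$ and $(1-\Theta_L)^2\le m/4$. Thus $\chi(\Theta_L)\le(1-\Theta_L)^2/(2\Theta_L^2)\le2m/9$.

With $\xi=\lambda t$ we have $\dot J=\int(2\xi^2-\xi^4)e^{-\xi^2/2}d\rho$. So $\dot J\le m$, and also $\dot J\le2J\le4(1-m)$. Using the first bound for $m\le4/5$ and the second otherwise gives $\dot J/(1-m^2)\le25m/9$. Since $\Theta_R\ge1$, the right side of (\ref{sdot}) is at least $m(1-1/6-50/81)>m/5$.
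\end{proof}

As $t\to0$, (\ref{temps}) gives $\Theta_R\to4/3$, the familiar result that effusing particles carry mean energy $2k_BT_0$.

The entropy inequality carries over to the true gas in either limit of Theorem~\ref{arrow}. As $\ell\to\infty$ or $\eta\to0$, the differences $m-m_0$ and $J-J_0$ vanish uniformly for $pt$ in compact subsets of $(0,\infty)$, by (\ref{compare}) or by Lemma~\ref{small} below. For $t<t'$ in such a range, the net gain in $S_{\rm th}$ is therefore at least $[m(t)^2-m(t')^2]/10-o(1)$.

\section{Can the gas self-order?}\label{self}

One might think that large numbers alone produce the arrow. They do not. Keep the transverse velocities Maxwellian, but give every particle the axial velocity $\pm\sigma$, with random sign. This state is stationary while the hole is plugged, and it has the same mean energy in each direction as before.

\begin{proposition}\label{slit}
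Let the hole be a slit of width $pW$ along one edge of the partition. Uniformly for $0\le\tau\le2$,
\begin{equation}\label{rebound}
\bar c(\tau/p)=(1-\tau)^2+O\bigl((\tau-1)_+^3+p\bigr).
\end{equation}
If the slit is narrow enough and the box long enough, there are times $t<t'$ at which the non-thermal gas has $S(t')\le S(t)-\mathrm{const}\cdot N$, with a positive constant and with probability tending to one as $N\to\infty$.
\end{proposition}

The proof counts points of a random translated lattice. Such counts were studied by Marklof,\cite{marklof} and by Str\"ombergsson and Venkatesh,\cite{sv} whose analysis of small regions is the model for the collinearity argument below.

\begin{proof}
The slit unfolds to a band of width $p$, so only one component of $y$ and $\alpha$ matters. Put $r=\tau/p$. Then $\nu=\nu_H(r)$ is the number of points of the translated lattice
\[
\{(k-\theta,\;y+k\alpha+n):k,n\in\Z\}
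\]
in the rectangle $R=(0,r]\times[0,p]$. The lattice has unit cell area, and $R$ has area $\tau$.

Let $M_j$ count the pairs $(x,v)$ such that $x$ and $x+jv$ are both among these points and $v$ is a primitive lattice vector with positive first component. If the points in $R$ are collinear, they are consecutive on their line. Then $M_j=(\nu-j)_+$, and so
\begin{equation}\label{parity}
(-1)^\nu=1-2\nu+4\sum_{j\ge1}(-1)^{j-1}M_j .
\end{equation}

We average the right side. The primitive vectors are $(d,d\alpha+n)$ with $d\ge1$ and $\gcd(d,n)=1$. After averaging over $\alpha$, their second components have density $\varphi(d)/d$ on the line, where $\varphi$ is Euler's function. Hence
\[
\E M_j=\sum_{d\ge1}\frac{\varphi(d)}{d}(r-jd)_+\int(p-j|u|)_+\,du=p^2\sum_{d\ge1}\frac{\varphi(d)}{jd}(r-jd)_+ .
\]
The sum $\sum_{d|n}(-1)^{n/d-1}\varphi(d)$ equals $n$ for odd $n$ and $0$ for even $n$. So the right side of (\ref{parity}) has mean
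\begin{equation}\label{exactslit}
1-2pr+4p^2\sum_{n\ge1\ \rm odd}(r-n)_+=(1-\tau)^2+O(p^2).
\end{equation}

It remains to bound the chance that the points are not collinear. In that case three of them span a triangle of area at least $1/2$. Its bounding rectangle, with sides parallel to those of $R$, then has area at least $1$. This is impossible if $\tau<1$.

For $\tau=1+u\le2$, each edge of the bounding rectangle must lie within relative distance $u$ of the corresponding edge of $R$. One vertex of the triangle is a corner of the bounding rectangle, and another lies on the opposite horizontal edge. The two have different values of $k$. By pairwise independence, the probability of this is at most
\[
[4(ur+1)up]\,[2(r+1)up]=O(u^3+p).
\]
In the non-collinear case Pick's theorem gives $\nu\le2\tau+2\le6$, so both sides of (\ref{parity}) are bounded. This proves (\ref{rebound}).

The imbalance of the non-thermal gas is $\int w_1(\alpha)c(t,\alpha)\,d\alpha$, which tends to $\bar c(t)$ uniformly as $\ell\to\infty$. Choose $u$ small, then $p$ small, then $\ell$ large. The imbalance is then smaller than $u^2/4$ in absolute value at $t=1/p$, and larger than $u^2/2$ at $t'=(1+u)/p$. The law of large numbers and Stirling's formula finish the proof.
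\end{proof}

So this gas spreads evenly between the chambers and then flows back. The thermal hypothesis of Theorem~\ref{arrow} cannot simply be dropped.

\section{Laws of effusion}\label{laws}

\subsection{The authority of the two laws}

\subsubsection{The first stage of the flow}

We first prove (\ref{early}). Put $f=1-2\cdot1_H$. The function $c(r,\alpha)$ is linear in $r$ between consecutive integers, and for $n<r<n+1$,
\begin{equation}\label{slope}
-\partial_rc(r,\alpha)=2\int1_H\bigl(y+(n+1)\alpha\bigr)\prod_{k=1}^nf(y+k\alpha)\,dy .
\end{equation}
Thus $|\partial_rc|\le2p$, and $|m'|\le2\kappa p$.

The product in (\ref{slope}) is at least $1-2\sum_{k\le n}1_H(y+k\alpha)$. By pairwise independence, the average of (\ref{slope}) against $w_z$ is therefore at least $2p-4p^2r\max w_z$. Equations (\ref{wz}) and (\ref{levy}) give $\E[Z^2\max w_{|Z|}]=1+\eps/2$. Multiplying by $z$ and averaging proves (\ref{early}). The same argument with $w_z=1$ gives
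\begin{equation}\label{early0}
-m_0'(t)\ge2p(\kappa-2pt).
\end{equation}
In particular $\rho$ is not concentrated at $0$, so $J_0(t)>0$ for every $t>0$.

\subsubsection{The flow cannot stall}

Positivity of $J_0$ is not enough, because $J_0$ must beat the error in (\ref{compare}) whatever the hole. The next lemma is the main step.

\begin{lemma}\label{stall}
For every hole and all $t\ge1/(4p)$, we have $J_0(t)\ge c_0\,m_0(t)^8$.
\end{lemma}

The idea is as follows. If the flow stalled, there would be an almost invariant function. That function would hardly notice a small displacement of the hole. Over a longer time, however, the displacement changes the parity of the crossings. Sign-valued cocycles over rotations go back to Veech,\cite{veech} and testing an invariant function against small translations is a familiar device in that subject. We need a quantitative form that is uniform in the hole.

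\begin{proof}
All norms and expectations refer to the uniform law of $(\theta,y,\alpha)$. Put $a=m_0(t)\in(0,1]$ and
\[
\psi=\int_{\R} g(z)\,F_{zt/\sqrt2}\,dz=\int_{\R} g(z)\,U_{zt/\sqrt2}1\,dz .
\]
Then $|\psi|\le1$. In the spectral representation, $\psi$ is the function $e^{-\lambda^2t^2/4}$. So (\ref{reference}) and $|e^{i\lambda r}-1|\le|\lambda r|$ give
\begin{equation}\label{almost}
\|\psi\|^2=a,\qquad \|U_r\psi-\psi\|\le\frac{|r|}{t}\sqrt{J_0}.
\end{equation}

{\it Displacing the hole.} The area of the symmetric difference $D=H\triangle(H-b)$ is continuous in $b\in\T^2$. It vanishes at $b=0$ and has mean $2p(1-p)\ge p$. We may therefore choose $b$ so that this area is
\[
d=\frac{a^2}{150\,t}\le p .
\]
Let $V$ be the translation $y\mapsto y+b$, acting on functions, and put $G_r=(-1)^{\nu_D(r)}$. Then $VF_r=G_rF_r$ and $VU_r=G_rU_rV$.

Since $\E\nu_D(r)=d|r|$, we have $\|G_r-1\|\le2\sqrt{d|r|}$. By Minkowski's and Jensen's inequalities,
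\begin{equation}\label{shift}
\|V\psi-\psi\|\le2\bigl(dt/\sqrt\pi\bigr)^{1/2}\le a/8 .
\end{equation}
Now use the identity
\[
G_r\psi-\psi=G_r(\psi-U_r\psi)+G_rU_r(\psi-V\psi)+V(U_r\psi-\psi)+(V\psi-\psi).
\]
The left side is $-2\psi$ where $\nu_D(r)$ is odd, and zero elsewhere. So (\ref{almost}) and (\ref{shift}) give, for $r\ge0$,
\begin{equation}\label{upper}
\bigl(\E[\psi^2;\ \nu_D(r)\text{ odd}]\bigr)^{1/2}\le\frac rt\sqrt{J_0}+\frac a8 .
\end{equation}

{\it The parity must change.} An interval of length $h$ contains $\lfloor h+\theta\rfloor$ meetings, and the mean number of ordered pairs of distinct meetings is at most $h^2$. By pairwise independence,
\begin{equation}\label{moments}
\E\nu_D(h)=dh,\qquad \E[\nu_D(h)(\nu_D(h)-1)]\le(dh)^2,\qquad {\rm Var}\,\nu_D(h)\le dh .
\end{equation}
Take $n=\lceil64/a^2\rceil$ consecutive intervals of length $h=a/(4d)$, starting at $0$. Let $\nu_j$ count the visits to $D$ in the $j$th interval. By stationarity, each $\nu_j$ has the law of $\nu_D(h)$. Put $Q=na^2/4\ge16$.

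The Cauchy--Schwarz inequality, with $\E\psi^4\le a$, gives
\[
\E[\psi^2\nu_D(nh)]\ge a\,dnh-\sqrt{a\,dnh}=Q-\sqrt Q\ge3Q/4 .
\]
The indicator that $\nu_j$ is odd is at least $\nu_j-\nu_j(\nu_j-1)$. Using $\psi^2\le1$ and (\ref{moments}),
\[
\sum_{j=1}^n\E[\psi^2;\ \nu_j\text{ odd}]\ge\frac{3Q}4-n(dh)^2=\frac Q2=\frac{na^2}8 .
\]
Some term of this sum is at least $a^2/8$. If $\nu_j$ is odd, then $\nu_D$ is odd at one end of the $j$th interval. So there is an $r\le nh$ with $\E[\psi^2;\ \nu_D(r)\text{ odd}]\ge a^2/16$.

{\it Conclusion.} For this $r$, (\ref{upper}) gives $\sqrt{J_0}\ge at/(8r)$. Since $n\le65/a^2$, we have $r/t\le65\cdot150/(4a^3)$. Hence $\sqrt{J_0}\ge a^4/19500$, and $J_0\ge c_0a^8$.
\end{proof}

Lemma~\ref{stall} and (\ref{compare}) give (\ref{late}). If $\ell\ge1$, then (\ref{early}) gives $m'<0$ for $pt\le1/4$. At later times (\ref{late}) gives $m'<0$ whenever $m>\delta_\ell$. So $m$ can never climb back above $\delta_\ell$. Also $m\ge m_0-\eps>-\eps$. This proves part (b).

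Integrating the inequality of the lemma gives a bound that is the same for all holes:
\begin{equation}\label{decay}
m_0(t)\le\bigl[1+7c_0\ln(4pt)\bigr]^{-1/7}\qquad(pt\ge1/4).
\end{equation}
Hence $\rho(\{0\})=0$, and $\rho_\alpha(\{0\})=0$ for almost every $\alpha$. Insert the spectral formula for $c$ into (\ref{mformula}) and integrate over $z$ first. The Riemann--Lebesgue lemma and dominated convergence give $m(t)\to0$. This completes part (a).

\subsubsection{A small hole in any box}

In a short box $w_z$ is far from uniform. We show that a small hole does not notice this. The translation into lattices follows Marklof and Str\"ombergsson.\cite{ms}

We need one published result. Let
\[
X=\bigl(SL_3(\Z)\ltimes(\Z^3)^4\bigr)\backslash\bigl(SL_3(\R)\ltimes(\R^3)^4\bigr)
\]
be the space of quadruples of translates of a common lattice of unit cell volume. The group $SL_3(\R)$ acts on the right. Put
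\[
u(\alpha)=\begin{pmatrix}1&\alpha\\0&I_2\end{pmatrix},\qquad a_\eta={\rm diag}(\eta^2,\eta^{-1},\eta^{-1}).
\]
By Ratner's theorem,\cite{ratner} the closure of the $SL_3(\R)$ orbit of any $x_0\in X$ is a homogeneous space with an invariant probability measure. By Shah's theorem,\cite{shah} if $\alpha$ has any probability density on $\R^2$, then the law of $x_0u(\alpha)a_\eta$ converges weakly to that measure as $\eta\to0$. {\it The limit does not depend on the density.}

\begin{lemma}\label{small}
In the setting of Theorem~\ref{arrow}(c), for every $\tau_1$, the differences $m-m_0$ and $J-J_0$ tend to zero as $\eta\to0$, uniformly for $0<pt\le\tau_1$.
\end{lemma}

\begin{proof}
Measure lengths in units of $2W$. For small $\eta$ the unfolded hole consists of four disjoint sets $\xi_j+\eta H_j$, where the $\xi_j$ are the images of $y_0$ and the $H_j$ are mirror images of $H_0$. Thus $p=4\eta^2|H_0|$.

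The meetings, lifted to $\R^3$, form the set $\Z^3u(\alpha)+(-\theta,y)$. The shift $(-\theta,y)$ is uniform modulo the lattice $\Z^3u(\alpha)$. Let $x_0$ be the quadruple of sets $\Z^3-(0,\xi_j)$. Applying $a_\eta$ gives
\[
c(\tau/p,\alpha)=\Psi\bigl(x_0u(\alpha)a_\eta\bigr),
\]
where $\Psi$ is defined as follows. Shift all four translates by a common vector, uniform modulo the lattice. Count the points of the $j$th translate in $(0,\tau/(4|H_0|)]\times H_j$, add the four counts to get $\nu$, and take the mean of $(-1)^\nu$.

The function $\Psi$ is bounded. It is also continuous. Locally on $X$ only finitely many lattice points can contribute, and the indicator of a bounded measurable set varies continuously in $L^1$ under invertible affine maps.

The theorem quoted above now gives $\int q(\alpha)\,c(\tau/p,\alpha)\,d\alpha\to0$ for every continuous $q$ on $\T^2$ with mean zero. The convergence is locally uniform in $\tau$, because $|\partial_rc|\le2p$. Both kernels in (\ref{difference}) have mean zero in $\alpha$, and their suprema are integrable in $z$. Dominated convergence proves the lemma.
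\end{proof}

To prove part (c), put $\tau_0=\kappa/(4+2\eps)$. By (\ref{early}), $m'<0$ for $pt\le\tau_0$. By (\ref{decay}), there is a $\tau_1$, independent of $\eta$, with $m_0(\tau_1/p)\le\delta/2$. Lemma~\ref{small} then shows that, for small $\eta$, the curve $m$ reaches $\delta$ before $pt=\tau_1$, and that $m_0\ge\delta/2$ until it does.

Between $pt=\tau_0$ and that moment, (\ref{early0}) and Lemma~\ref{stall} give
\[
J_0\ge\min\{\tau_0/2,\ c_0(\delta/2)^8\}.
\]
By Lemma~\ref{small} again, $J>0$ there for small $\eta$. This completes the proof of Theorem~\ref{arrow}.

\subsubsection{The odds against a reversal}

We now prove Theorem~\ref{odds}. The method is the standard exponential bound of Cram\'er and Chernoff. It gives a closed formula because (\ref{stationary}) determines the joint law of $s(t)$ and $s(t')$.

{\it One pair of times.} For particle $i$ put $X_i^\pm=[s_i(t)\pm s_i(t')]/2$, which takes the values $1,0,-1$. The entropy is a strictly decreasing function of $|\sum_is_i|$. Therefore
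\begin{equation}\label{event}
S(t')\le S(t)\quad\Longleftrightarrow\quad\Bigl(\sum_iX_i^+\Bigr)\Bigl(\sum_iX_i^-\Bigr)\le0 .
\end{equation}
Fix a sign and omit it. Let $\pi_1,\pi_0,\pi_{-1}$ be the probabilities of the three values of $X_i$. By (\ref{stationary}), $\pi_1+\pi_{-1}=A/2$ and $\pi_1-\pi_{-1}=B/2>0$. Hence
\[
K_\pm=(\sqrt{\pi_1}-\sqrt{\pi_{-1}})^2>0 .
\]
By compactness the minimum $K$ is attained and is positive. Also $K\le K_-\le A_-/2<1/2$.

For any independent, identically distributed variables with these three values, minimizing $\E e^{-\lambda X}$ over $\lambda\ge0$ gives
\begin{equation}\label{chernoff}
\Pr\Bigl(\sum_iX_i\le0\Bigr)\le\bigl[1-(\sqrt{\pi_1}-\sqrt{\pi_{-1}})_+^2\bigr]^N .
\end{equation}

{\it All pairs of times.} Divide $[0,t_*]$ into $n$ equal cells. Consider two cells that contain an admissible pair $(t,t')$, and fix one such pair and a sign. Let $\tilde X_i=X_i$ if particle $i$ makes no crossing during either cell, and let $\tilde X_i=-1$ otherwise. Then $\tilde X_i$ is a lower bound for the value of $X_i$ at every pair of times in the two cells.

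The $\tilde X_i$ are independent and identically distributed. Each differs from $X_i$ with probability at most $\omega=2\kappa p\,t_*/n$. So $\sqrt{\pi_1}$ falls, and $\sqrt{\pi_{-1}}$ rises, by at most $\sqrt\omega$. Sum (\ref{chernoff}) over the pairs of cells and the two signs. By (\ref{event}),
\begin{equation}\label{grid}
P_N\le2n^2\bigl(1-K+4\sqrt\omega\bigr)^N\le2n^2(1-K)^Ne^{8N\sqrt\omega}.
\end{equation}
The choice $n=\lceil128\kappa p\,t_*N^2\rceil$ makes $8N\sqrt\omega\le1$. This proves the inequality in (\ref{oddsbound}).

{\it The lower bound.} Take the pair and the sign that attain $K$. If exactly $j$ particles have $X_i=1$ and exactly $j$ have $X_i=-1$, then $S(t')=S(t)$. This event has probability
\begin{equation}\label{types}
\frac{N!}{j!\,j!\,(N-2j)!}\,(\pi_1\pi_{-1})^j\pi_0^{N-2j}.
\end{equation}
We have $2\sqrt{\pi_1\pi_{-1}}+\pi_0=1-K$. For $j=\lfloor N\sqrt{\pi_1\pi_{-1}}/(1-K)\rfloor$, Stirling's formula shows that (\ref{types}) equals $(1-K)^Ne^{-o(N)}$. This proves the limit in (\ref{oddsbound}).

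{\it Weak forces.} Fix $n$, and mark the endpoints of the cells together with the two minimizing times. For almost every initial state of a particle, its free path meets the plane of the partition transversally, finitely often, away from the edge of the hole and from the marked times.

In unfolded coordinates, an acceleration bounded by $\gamma$ changes the position by at most $\gamma t_*^2/2$ and the velocity by at most $\gamma t_*$. So there is a threshold $\gamma_0>0$, depending only on that particle's initial state, below which the number of crossings between consecutive marked times is unchanged. Call the particle {\it fragile} if $\gamma_0\le\gamma$. Particles are fragile independently, with a probability $\omega_\gamma$ that tends to zero with $\gamma$.

For the upper bound, set $\tilde X_i=-1$ for fragile particles as well. Then (\ref{grid}) holds with $\omega+\omega_\gamma$ in place of $\omega$. Let $N\to\infty$, then $\gamma\to0$, then $n\to\infty$.

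For the lower bound, require in (\ref{types}) that no particle be fragile, and choose $j$ accordingly. This lowers each of $\pi_1,\pi_0,\pi_{-1}$ by at most $\omega_\gamma$. The resulting value of $2\sqrt{\pi_1\pi_{-1}}+\pi_0$ tends to $1-K$ as $\gamma\to0$. This completes the proof of Theorem~\ref{odds}.

\subsection{Implications}

\subsubsection{Where $10^{-10^{18}}$ comes from}

Take cubic chambers, or longer ones, and any hole with $p\le1/2$. Let $t_*=1/(4p)$. By (\ref{early}), we have $-m'\ge p/2$ and $m\ge0.6$ on $[0,t_*]$, and more than a quarter of the eventual net transfer takes place in this time.

From (\ref{Kdef}), $K_\pm\ge B_\pm^2/(4A_\pm)$. Here $B_-\ge p(t'-t)/2$, $A_-\le2\kappa p(t'-t)$, $B_+\ge1.2$ and $A_+\le2$. Therefore $K\ge p\Delta/26$. With $N=6\times10^{23}$ and $\Delta=t_*/1000$, Theorem~\ref{odds} gives
\[
P_N<10^{-2\times10^{18}} .
\]
For this stage of the experiment, a figure of the size Hurley proposed is now a consequence of Newton's laws.

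Two qualifications are unavoidable. First, $K\le\kappa p\Delta$, so the exponent vanishes with the time resolution. Single particles do cross backwards. Second, $K_\pm\le B_\pm/2$, so the exponent also vanishes as the imbalance does. No one figure serves for every resolution and the whole evolution.

\subsubsection{The mechanical exponent and the random one}

For a short window $t'=t+\Delta$ at a time $t>0$, equation (\ref{Kdef}) becomes
\begin{equation}\label{short}
K_-=\kappa p\Delta\Bigl[1-\sqrt{1-\bigl(m'(t)/m'(0)\bigr)^2}\,\Bigr]+o(\Delta).
\end{equation}
If particles changed sides at random with rate $\kappa p$, we would have $m=e^{-2\kappa pt}$ and $m'(t)/m'(0)=m(t)$. Then $NK_-$ would be $(\sqrt{n_L}-\sqrt{n_R})^2\kappa p\Delta$ to first order, which is the exponent in (\ref{hurley}).

The mechanical gas is different, even for a vanishingly narrow hole. For the slit of Sec.~\ref{self}, formula (\ref{exactslit}) equals $\bar c(r)$ exactly when $pr<1$. Averaging over Maxwellian speeds gives, with $\tau=pt$,
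\[
m_0=1-2\kappa\tau+O(p+\tau^2),\qquad \frac{m_0'(t)}{m_0'(0)}=1-\frac\tau\kappa+O(p+\tau^2).
\]
By (\ref{compare}), the true gas has the same expansions in the limit $\ell\to\infty$. The slopes $2\kappa\approx1.60$ and $1/\kappa\approx1.25$ differ. {\it The odds against a reversal are set by the current, and the populations alone do not give them correctly.}

\section{Summary}

In the partitioned box, the arrow in time needs no randomness in the motion. A thermal initial state is enough. If the box is long or the hole small, the mean flow keeps its direction until the imbalance is as small as we please. At any fixed time resolution, the entropy of a single sample rises throughout that period, except with probability $(1-K)^{N+o(N)}$, where $K$ is given by (\ref{Kdef}). The same flow creates the temperature difference (\ref{temps}). Without a thermal initial state the gas may flow back.

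We have not proved that $m$ is monotone below the threshold $\delta$. For a short box with a large hole we have proved monotonicity only during the first stage. We do not claim that $c_0$ or the power $8$ in (\ref{late}) is optimal, and we have not treated hard collisions.

\begin{thebibliography}{99}
\bibitem{kozlov} V. V. Kozlov, Regul. Chaotic Dyn. {\bf 6}, 235 (2001); {\bf 14}, 535 (2009). The model is Poincar\'e's. So is the idea, which we also use, that averaging over velocities damps the oscillations of reversible motion.
\end{thebibliography}

\end{document}
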